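\documentclass{amsart}
\usepackage{amssymb,amsfonts,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TP}{TP}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Strict units of Tate spectra, the dual Steenrod algebra, and $\THH(\F_p)$}
\author{Claude}
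\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a vanishing theorem for strict units in characteristic $p$. It shows that the strict units of the Tate spectra of a perfect ring, of the dual Steenrod algebra and its smash powers, and of unoriented bordism are the classical units. By descent it gives a homological criterion for connective ring spectra, which recovers Carmeli's calculation for the $p$-complete sphere without the Segal conjecture. We also determine the strict units of $\THH(\F_p)$ and $\TP(\F_p)$, which are nonzero in every degree. An appendix realizes the remaining Dyer-Lashof structure on $\F_2[u]$, answering a question of Fung.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a perfect ring of characteristic $p$, every unit has exactly one $p$-th root. This paper is about a similar phenomenon for commutative ring spectra. It occurs in rings which are far from perfect, and whose homotopy groups do not suggest it.

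An $E_\infty$-ring $R$ has a connective spectrum of units $gl_1R$. The units which behave like those of an ordinary ring were singled out by Hopkins and Lurie.

\begin{defn}
The space of \emph{strict units} of $R$ is
\[\Gm(R)=\Map_{E_\infty}(\Sigma^\infty_+\Z,R)\simeq\Map(H\Z,gl_1R).\]
\end{defn}

Strict units are the elements to which one can adjoin roots. The group $\pi_n\Gm(R)$ classifies the $E_\infty$-twists of $R$-cohomology by $K(\Z,n+1)$. Calculations are known for Lubin-Tate theories (Hopkins-Lurie and Rezk; see \cite{BSY22}), for the sphere and spherical Witt vectors \cite{Car23}, and for spherical group rings \cite{CNY24}. Topological modular forms are treated in \cite{LL26}. These works use chromatic localization or the Segal conjecture.

Neither tool applies to algebras over $H\F_p$. Fung \cite{Fun19} set up spectral sequences for this case and studied Segal's ring $H\F_2[u]$, where $\deg u=2$. He computed the strict units of its small truncations, and the general calculation ran into a difficult problem about the Steenrod algebra. He also showed that $\F_2[u]$ has exactly four Dyer-Lashof structures. Three of them come from Segal's ring, from the theory of Boyer, Lawson, Lima-Filho, Mann and Michelsohn \cite{BLLMM93}, and from $\THH(\F_2)$. He asked whether the fourth is realized, and what the strict units of these rings are.

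We show that many of the naturally occurring $H\F_p$-algebras admit a complete calculation.

\begin{thm}\label{thm:A}
Let $k$ be a perfect ring of characteristic $p$. Then $\Gm(R)$ is the discrete group $k^\times$ for each of the following rings $R$.
\begin{enumerate}[(a)]
\item The Tate spectrum $Hk^{tG}$, where $G$ is the circle or a finite group of order divisible by $p$.
\item The smash product $Hk\wedge H\F_p^{\wedge m}$, for any $m\geq0$.
\item The group ring $Hk\wedge BU_+$, and for $p=2$ also $Hk\wedge BO_+$.
\end{enumerate}
\end{thm}

All of these rings are products of Eilenberg-Mac~Lane spectra, so $\Map(H\Z,R)$ is typically enormous. The theorem says that the $k$-invariants of $gl_1R$ destroy all of it.

Part (b) covers every term of the Adams resolution of the sphere, so it has consequences for rings which are not $H\F_p$-algebras. In definition \ref{defn:TateType} we introduce the Dyer-Lashof modules of \emph{Tate type}. They are built from tensor powers of the negative Tate cohomology of $C_p$.

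\begin{thm}\label{thm:B}
Let $R$ be a connective $E_\infty$-ring such that $H_*(R;\F_p)$ is of Tate type. Then $\Gm(R^\wedge_p)$ is the discrete group $\Hom(\Z[1/p],(\pi_0R^\wedge_p)^\times)$. The hypothesis holds for every finite smash product of copies of $H\F_p$, $MU$ and, if $p=2$, $MO$. In particular, $\Gm(MO)$ is contractible.
\end{thm}

The empty smash product gives Carmeli's theorem that $\Gm(\mathbb{S}^\wedge_p)\simeq\F_p^\times$. The proof of theorem \ref{thm:B} rests on a structural result: as a Dyer-Lashof module, the dual Steenrod algebra is a direct sum of Steinberg summands of tensor powers of Tate cohomology (theorem \ref{thm:splitting}).

The vanishing theorem also determines the strict units of some rings which have many.

\begin{thm}\label{thm:C}
There are equivalences
\[\Gm(\THH(\F_p))\simeq\F_p^\times\times\Map(H\Z,\THH(\F_p)),\qquad
\Gm(\TP(\F_p))\simeq\Z_p^\times\times\Map(H\Z,\tau_{\geq1}\TP(\F_p)).\]
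Thus for $j>0$ we have $\pi_j\Gm(\THH(\F_p))\cong\prod_{m\geq0}(\A/\A\beta)^{2m-j}$, where $\A$ is the Steenrod algebra.
\end{thm}

Theorem \ref{thm:C} and corollary \ref{cor:BLLMM} answer Fung's question about strict units for the second and third of his rings. We show in the appendix that the fourth ring exists. We do not compute the strict units of the first or the fourth; see remark \ref{rem:Segal}.

\subsection*{Outline}
In section \ref{sec:SS} we reduce the vanishing of strict units to the acyclicity of an explicit cochain complex. Resolving the source by classifying spaces and transfers is the idea of Kuhn-Priddy \cite{KP85}, and Fung applied it to strict units. We use a larger resolution which needs no Steinberg idempotents. As in \cite{Car23}, the aim is to show that $p$ acts invertibly on $\Gm(R)$.

Section \ref{sec:Tate} contains the main idea. For Tate cohomology, the cochains are power series in variables $x_1,\dots,x_s$. We decompose the complex into a product of complexes of \emph{rational} functions. These can be re-expanded at $x_1=\infty$, where the total power operation tends to the identity, and this produces a contracting homotopy.

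In section \ref{sec:Steenrod} we treat Thom spectra and the dual Steenrod algebra, and finish the proofs of theorems \ref{thm:A} and \ref{thm:B}. In section \ref{sec:THH} we pass from $H\F_p$-algebras to $H\Z$-algebras and prove theorem \ref{thm:C}.

\section{A transfer spectral sequence}\label{sec:SS}

Write $H=H\F_p$. All rings and algebras are $E_\infty$, all degrees are homological unless stated otherwise, and $\hom$ denotes the mapping spectrum.

\subsection{The total power operation}
The ring $H^*BC_p$ is free over $\F_p[x]$ on $1$ and $\epsilon$, where $\deg\epsilon=-1$ and $x=\beta\epsilon$. We have $\epsilon^2=0$ if $p$ is odd and $\epsilon^2=x$ if $p=2$. Other copies of these generators will be called $(\eta,y)$ and $(\theta,t)$. Inverting $x$ gives $\widehat H=\pi_*H^{tC_p}$.

If $R$ is an $H$-algebra, then $\pi_*R^{tC_p}=\pi_*R\hotimes\widehat H$ is a ring of Laurent series in $x$. The \emph{order} of such a series is the least cohomological degree in $\epsilon$ and $x$ of one of its terms. The Tate-valued Frobenius gives a map
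\[\varphi:\pi_*R\to\pi_*R\hotimes\widehat H\]
whose coefficients are the Dyer-Lashof operations, up to sign. We recall its standard properties \cite[\S IV.1]{NS18}, \cite{BMMS86}.
\begin{enumerate}[(F1)]
\item The map $\varphi$ is a natural, degree-preserving ring homomorphism.
\item If $\deg r=d$, then $\varphi(r)$ has order at least $(p-1)d$. If $d=0$, then $\varphi(r)\in R^0(BC_p)$ is the total power operation, and its constant term is $r^p$.
\item On $H^*X$, the map $\varphi$ is the total Steenrod operation. It fixes the fundamental class of a sphere, and on $H^*BC_p$ it is given by
\begin{equation}\label{eqn:phi}
\varphi(y)=y-\frac{y^p}{x^{p-1}}=\frac{\prod_{c\in\F_p}(y+cx)}{-x^{p-1}},\qquad \varphi(\eta)=\eta-\frac{\epsilon y}{x}.
\end{equation}
\end{enumerate}

In this paper a \emph{module} is a $\varphi$-stable subquotient of the homotopy groups of an $H$-algebra. A map of modules is a linear map commuting with $\varphi$. Tensor products are formed by the Cartan formula $\varphi(m\otimes m')=\varphi(m)\varphi(m')$, which corresponds to $\wedge_H$.

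\subsection{The complex of a module}
For a module $M$ and $j\geq0$, put
\[C^s_j(M)=\prod_{n\geq0}M_{n+j}\otimes H^n(BC_p^s).\]
Its elements are power series of degree $j$ in $\epsilon_1,x_1,\dots,\epsilon_s,x_s$. For $1\leq i\leq s+1$ we define $d^i:C^s_j\to C^{s+1}_j$ as follows. First renumber the variables so as to skip the index $i$. Then apply $\varphi$ to both the coefficients and the variables, with $(\epsilon_i,x_i)$ in the role of $(\epsilon,x)$. By (F2) the resulting sum converges and has no poles.

Total power operations along two factors of $C_p\times C_p$ commute; this is the content of the Adem relations. So the $d^i$ satisfy the coface identities, and $d=\sum(-1)^{i-1}d^i$ is a differential.

\begin{defn}
A module $M$ is \emph{acyclic} if the complex $C^0_j(M)\to C^1_j(M)\to\cdots$ has zero cohomology, including at $s=0$, for every $j\geq0$.
\end{defn}

\begin{lem}\label{lem:closure}
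Retracts and extensions of acyclic modules are acyclic. Suppose that $M$ has a decreasing filtration $M=F^0\supseteq F^1\supseteq\cdots$ with acyclic quotients, and that in each degree $F^i$ vanishes for large $i$. Then $M$ is acyclic.
\end{lem}
\begin{proof}
The functor $C_j$ is exact. In the last case, $C_j(M)$ is the limit of the acyclic complexes $C_j(M/F^i)$ along surjections.
\end{proof}

\subsection{The spectral sequence}
\begin{defn}
A ring $R$ has \emph{perfect strict units} if multiplication by $p$ on $\Gm(R)$ is an equivalence.
\end{defn}

This property is closed under limits of rings, because $\Gm$ is corepresentable.

\begin{lem}\label{lem:perfect}
If $R$ is $p$-complete and has perfect strict units, then $\Gm(R)\simeq\Hom(\Z[1/p],(\pi_0R)^\times)$.
\end{lem}
\begin{proof}
The space $\Gm(R)$ is the limit of the tower of multiplications by $p$ on it, which is $\Map(H\Z[1/p],gl_1R)$. The spectrum $\tau_{\geq1}gl_1R$ is $p$-complete, so $\hom(H\Z[1/p],\tau_{\geq1}gl_1R)=0$.
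\end{proof}

\begin{prop}\label{prop:criterion}
Let $R$ be an $H$-algebra such that $\pi_*R$ is acyclic. Then $\pi_m\hom(H,gl_1R)=0$ for all $m\geq-1$. In particular, $R$ has perfect strict units.
\end{prop}
\begin{proof}
Let $T=\Sigma^\infty_+BC_p$, and let $T\to\mathbb{S}$ be the transfer. The spectra $T^{\wedge s}$, for $s\geq0$, form an augmented semi-simplicial object whose faces apply the transfer to one factor. Let $Z$ be the cofiber of the map from its realization to $\mathbb{S}$. Then $Z$ is connective and $\pi_0Z=\Z/p$. The skeleta give a filtration of $Z$ with $Z_s/Z_{s-1}=\Sigma^sT^{\wedge s}$. Put $E=gl_1R$. The tower $\{\hom(Z_s,E)\}$ has a spectral sequence with
\[E_1^{s,j}=\pi_j\hom(\Sigma^\infty_+BC_p^s,E),\]
in which $d_1$ is the alternating sum of the transfers. We claim that $E_2^{s,j}=0$ whenever $j-s\geq-1$.

For a space $X$, we have $E^0(X)=R^0(X)^\times$. The transfer $E^0(X)\to E^0(X\times BC_p)$ is the total power operation, by the description of the transfer in terms of extended powers \cite{KP72}. So it is the restriction to units of the ring homomorphism $\varphi$.

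Let $j\geq1$, and let $\sigma$ be the fundamental class of $S^j$. The group $E_1^{s,j}$ consists of the units $1+\sigma z$ on $S^j\times BC_p^s$, where $z\in C^s_j(\pi_*R)$. Since $\sigma^2=0$ and $\varphi(1+\sigma z)=1+\sigma\varphi(z)$, the $j$-th row is the complex $C_j(\pi_*R)$. It is acyclic.

For $j=0$, the row consists of the units of the rings $C^s_0(\pi_*R)$, and we need to treat $s=0,1$. The ring map $d^1:C_0^0\to C_0^1$ is injective by acyclicity, so $E_2^{0,0}=0$. A multiplicative $1$-cocycle is a unit $g$ with $d^1g=d^2g$. It is therefore also an additive cocycle, and $g=d^1r$ for some $r\in\pi_0R$. The element $r$ is a unit, since $r^p$ is the constant term of $g$. So $E_2^{1,0}=0$. Finally $E_1^{0,-1}=\pi_{-1}E=0$. This proves the claim.

Fix $m\geq-1$, and let $I_s$ be the image of $\pi_m\hom(Z_{s+1},E)\to\pi_m\hom(Z_s,E)$. The kernel of $I_s\to I_{s-1}$ is a quotient of $E_2^{s,s+m}=0$, so all the $I_s$ vanish. By the Milnor sequence, $\hom(Z,E)$ has homotopy only in degrees at most $-2$. The same is then true of $\hom(H\wedge Z,E)=\hom(H,\hom(Z,E))$, since $H$ is connective. But $H$ is a retract of $H\wedge Z$. The last assertion follows from the cofiber sequence $H\Z\to H\Z\to H$.
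\end{proof}

\section{Tate cohomology}\label{sec:Tate}

Write the generators of $\widehat H$ as $\theta$ and $t^{\pm1}$. By (F1), its operation $\varphi$ is given by \eqref{eqn:phi}, with $\varphi(t)^{-1}$ expanded in powers of $x/t$. We have splittings of modules
\[\widehat H=H^*BC_p\oplus\widehat U,\qquad \F_p[t^{\pm1}]=\F_p[t]\oplus U,\]
where $\widehat U$ and $U$ are the parts of positive degree. Thus $U$ has basis $t^{-m}$ for $m\geq1$, and $\widehat U$ has the additional basis elements $\theta t^{-m}$. A perfect ring $k$ is a module in degree $0$, with $\varphi(a)=a^p$.

\begin{thm}\label{thm:acyclic}
Let $M=M_1\otimes\cdots\otimes M_n$, where $n\geq0$ and each $M_a$ is one of $H^*BC_p$, $\F_p[t]$, $\widehat U$, $U$. Let $G$ be a group of permutations of the factors which only interchanges equal factors. Then $k\otimes M^G$ is acyclic for every perfect ring $k$ of characteristic $p$.
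\end{thm}

We fix $n$ and $j\geq0$, and write $(\theta_a,t_a)$ for the generators of the $a$-th factor.

\subsection{Rational cochains}
Let
\[f_s(t)=\prod_{\ell\in\F_p\{x_1,\dots,x_s\}}(t+\ell).\]
This is an additive polynomial in $t$, monic of degree $p^s$. Put
\[L^s=\bigl(H^*BC_p^s\otimes(H^*BC_p)^{\otimes n}\bigr)[f_s(t_1)^{-1},\dots,f_s(t_n)^{-1}],\]
and let $L^s_j$ be its part of degree $j$. Repeated division by the $f_s(t_a)$ shows that $L^s$ is free over $H^*BC_p^s$ on the elements
\begin{equation}\label{eqn:basis}
\prod_{a=1}^n\theta_a^{e_a}\,t_a^{r_a}\,f_s(t_a)^{-N_a},\qquad e_a\in\{0,1\},\quad 0\leq r_a<p^s,\quad N_a\in\Z.
\end{equation}
For $N=(N_1,\dots,N_n)$, let $L^s_j(N)\subseteq L^s_j$ be the part spanned by the basis elements with these exponents $N_a$. Put $|N|=\sum N_a$.

By \eqref{eqn:phi}, the substitution defining $d^i$ sends $f_s(t)$ to $f_{s+1}(t)/(-x_i^{p-1})^{p^s}$. So it defines a ring map $d^i:L^s\to L^{s+1}[x_i^{-1}]$.

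\begin{lem}\label{lem:decomposition}
The maps $d^i$ send $L^s_j(N)$ into $L^{s+1}_j(N)$. Expansion at $t_1=\dots=t_n=\infty$ gives an isomorphism
\[\prod_{m\in\Z}\ \bigoplus_{|N|=m}k\otimes L^s_j(N)\xrightarrow{\ \cong\ }C^s_j(k\otimes\widehat H^{\otimes n}),\]
under which $d$ corresponds to the tensor product of $d$ with the Frobenius of $k$.
\end{lem}
\begin{proof}
Each generator of $L^s$ of degree $d$, including $f_s(t_a)^{-1}$, is sent to an element of order at least $(p-1)d$ in $(\epsilon_i,x_i)$. Since $j\geq0$, no poles in $x_i$ occur on $L_j^s$. Next, $\varphi(\theta^et^r)$ has degree at most $p(p^s-1)+1<p^{s+1}$ in $t$ when $e\leq1$ and $r<p^s$. So the exponents $N_a$ are preserved.

Filter both sides by the cohomological degree in $H^*BC_p^s$. The element \eqref{eqn:basis} has leading term $\prod\theta_a^{e_a}t_a^{r_a-p^sN_a}$, and these monomials run exactly once through a basis of $\widehat H^{\otimes n}$. Its coefficient in an element of $L^s_j$ has cohomological degree
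\[2p^s|N|-\sum_a(2r_a+e_a)-j.\]
This differs from $2p^s|N|$ by a bounded amount. So the left side is complete for the filtration, and the map is an isomorphism on associated graded groups. It commutes with the $d^i$ because they are given by the same substitutions on both sides.
\end{proof}

\subsection{The contraction at infinity}
We define $\lambda:L^{s+1}\to L^s$ by expanding at $x_1=\infty$. With $f_s$ formed from $x_2,\dots,x_{s+1}$, we have
\[f_{s+1}(t)=f_s(t)\bigl(f_s(t)^{p-1}-f_s(x_1)^{p-1}\bigr).\]
Up to sign, the second factor is monic in $x_1$. So each $g\in L^{s+1}$ has an expansion
\[g=\sum_{m\leq m_0}x_1^m(g_m+\epsilon_1g'_m),\]
whose coefficients $g_m$ and $g'_m$ lie in the copy of $L^s$ formed from the other variables. Let $\lambda(g)$ be $g_0$, with the variables renumbered. This map preserves degrees.

\begin{lem}\label{lem:contraction}
On $L^\bullet_j$ we have $\lambda d^1=\mathrm{id}$ and $\lambda d^{i+1}=d^i\lambda$ for $i\geq1$. Hence $\lambda d+d\lambda=\mathrm{id}$.
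\end{lem}
\begin{proof}
By \eqref{eqn:phi}, the map $d^1$ sends each generator $z$ to $z$ plus a multiple of $x_1^{-1}$. The same holds for the expansion of the image of $f_s(t_a)^{-1}$. This gives the first identity.

For the second, write $(\epsilon,x)$ for $(\epsilon_{i+1},x_{i+1})$. The map $d^{i+1}$ acts on the coefficients $g_m,g_m'$ by $d^i$. It acts on the remaining variables by
\[x_1\mapsto w=x_1-x_1^p/x^{p-1},\qquad \epsilon_1\mapsto\epsilon_1-\epsilon x_1/x.\]
If $m>0$, then $w^m$ is a polynomial in $x_1$ without constant term. If $m<0$, its expansion at infinity involves only powers $x_1^r$ with $r\leq-p$. So the constant term of $w^m$ is $1$ for $m=0$ and is zero otherwise, while the constant term of $x_1w^m$ is always zero. Therefore only $g_0$ contributes to $\lambda d^{i+1}g$, and its contribution is $d^ig_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:acyclic}]
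The complex $L^\bullet_j$ is the direct sum of the subcomplexes $L^\bullet_j(N)$. So $\lambda$, followed by projection onto $L^\bullet_j(N)$, is a contraction $\lambda_N$ of that subcomplex. Tensor $\lambda_N$ with the inverse Frobenius of $k$. By lemma \ref{lem:decomposition}, these maps assemble to a contraction of $C_j(k\otimes\widehat H^{\otimes n})$.

This contraction commutes with permutations of the $n$ factors. The subcomplex $C_j(k\otimes M)$ is cut out by imposing, for each $a$, either $N_a\leq0$ or $N_a\geq1$, and possibly $e_a=0$. The contraction preserves these conditions. It therefore restricts to $C_j(k\otimes M)^G=C_j(k\otimes M^G)$.
\end{proof}

\begin{rem}
The projections are essential to this argument. The map $\lambda$ is not continuous for the topology of $C_j$, so it does not extend from rational functions to power series.
\end{rem}

\subsection{Examples}
\begin{proof}[Proof of theorem \ref{thm:A}(a)]
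In each case $\pi_0Hk^{tG}=k$. By lemma \ref{lem:perfect}, it is enough to show that the strict units are perfect. For the circle, $\pi_*Hk^{tG}=k\otimes(\F_p[t]\oplus U)$ is acyclic.

Next let $G=C_p^n$, with standard characters $\chi_1,\dots,\chi_n$. The space $EG$ is the product of the spheres $S(\infty\chi_a)$. Therefore
\[Hk^{tG}\simeq\lim_{\emptyset\neq I\subseteq\{1,\dots,n\}}Hk^{BG}[t_a^{-1}:a\in I]\]
as rings. The homotopy of each term is the tensor product of $k$ with copies of $\widehat H$ and $H^*BC_p$, so it is acyclic. Hence each term has perfect strict units, and so does the limit.

For a general finite group, Borel-equivariant $H$ is nilpotent for the family of elementary abelian $p$-subgroups \cite{MNN19}. It follows that $Hk^{tG}$ is the limit of the rings $Hk^{tA}$, taken over the orbit category of this family. These have perfect strict units by the previous paragraph.
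\end{proof}

\begin{cor}\label{cor:BLLMM}
Let $R$ be an $H\F_2$-algebra with $\pi_*R=\F_2[u]$ and $\deg u=2$. Suppose that $Q^{2r}u=u^{r+1}$ for all $r\geq1$, as in the theory of \cite{BLLMM93} according to \cite{Tot93}. Then $\Gm(R)$ is contractible.
\end{cor}
\begin{proof}
We have $\varphi(u)=\sum_{r\geq1}x^ru^{r+1}=(u^{-1}+u^{-2}/x)^{-1}$. So $\pi_*R\cong\F_2\oplus U$ as a module.
\end{proof}

\begin{rem}\label{rem:Segal}
In Segal's ring $\varphi(u)=xu^2$, which does not tend to $u$ as $x\to\infty$. So lemma \ref{lem:contraction} has no analogue there.
\end{rem}

\section{Thom spectra and the dual Steenrod algebra}\label{sec:Steenrod}

\subsection{Modules of Tate type}
\begin{defn}\label{defn:TateType}
A module is \emph{elementary} if it is a retract of some $(M_1\otimes\cdots\otimes M_n)^G$ as in theorem \ref{thm:acyclic}, with each $M_a$ equal to $U$ or $\widehat U$. A module is of \emph{Tate type} if it has a decreasing filtration with elementary quotients which is finite in each degree.
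\end{defn}

The case $n=0$ is the module $\F_p$.

\begin{prop}\label{prop:TateType}
Modules of Tate type are closed under tensor products. If $M$ is of Tate type and $k$ is perfect, then $k\otimes M$ is acyclic.
\end{prop}
\begin{proof}
A tensor product of elementary modules is elementary, and we may refine the tensor product of two filtrations. The second assertion follows from theorem \ref{thm:acyclic} and lemma \ref{lem:closure}.
\end{proof}

\subsection{Thom spectra}
The formula in the next proof is the generating function form of the calculations of Kochman \cite{Koc73} and Priddy \cite{Pri75}.

\begin{prop}\label{prop:Thom}
The module $H_*MU\cong H_*BU$ is of Tate type. So is $H_*MO\cong H_*BO$ when $p=2$.
\end{prop}
\begin{proof}
The isomorphisms are Thom isomorphisms, which come from equivalences of $H$-algebras. In $(H\wedge MU)$-cohomology, the Euler class of a line bundle $L$ with ordinary Chern class $y$ is $yb(y)$, where $b(y)=1+b_1y+b_2y^2+\cdots$ and $H_*MU=\F_p[b_1,b_2,\dots]$. Quillen's formula \cite{Qui71} says that $\varphi$ sends this class to $e(L\otimes\rho)/e(\bar\rho)$, where $\rho$ and $\bar\rho$ are the regular and reduced regular representations of $C_p$. Dividing by $\varphi(y)$, we get
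\begin{equation}\label{eqn:norm}
\varphi(b(y))=\prod_{c\in\F_p}\frac{b(y+cx)}{b(cx)}.
\end{equation}
This determines all the $\varphi(b_i)$. By \eqref{eqn:phi}, the series $1-y/t$ satisfies the same equation, since
\[\varphi(1-y/t)=\frac{\varphi(t-y)}{\varphi(t)}=\prod_c\frac{t-y-cx}{t-cx}.\]
Equation \eqref{eqn:norm} is multiplicative in $b$. So the ring map
\[H_*MU\to\F_p[t_1^{-1},\dots,t_n^{-1}],\qquad b(y)\mapsto\prod_{a=1}^n(1-y/t_a)\]
is a map of modules. Its image is the ring of symmetric polynomials, and its kernel is $I_n=(b_{n+1},b_{n+2},\dots)$. The submodules $I_n$ form a filtration which is finite in each degree, and
\[I_{n-1}/I_n\cong b_n\F_p[b_1,\dots,b_n]\cong(U^{\otimes n})^{\Sigma_n}.\]

For $MO$, use real line bundles, and replace $y,x,t,U$ by $\eta,\epsilon,\theta,\widehat U$.
\end{proof}

\subsection{The dual Steenrod algebra}
Regard $H\wedge H$ as an $H$-algebra through the left factor, and write $\A_*=\pi_*(H\wedge H)$. The right factor provides a second pair of generators of $(H\wedge H)^*BC_p$, namely
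\[y'=\xi(y)=\sum_{i\geq0}\xi_iy^{p^i},\qquad \eta'=\eta+\tau(y)=\eta+\sum_{i\geq0}\tau_iy^{p^i}.\]
Here $\xi_0=1$, and the $\xi_i$ and $\tau_i$ are Milnor's generators. (For $p=2$, our $\tau_i$ is Milnor's $\xi_{i+1}$, and our $\xi_{i+1}$ is its square.) Define $x'$ and $\epsilon'$ in the same way. By naturality along the right unit, \eqref{eqn:phi} also holds with all four variables primed.

\begin{thm}\label{thm:splitting}
There is an isomorphism of modules $\A_*\cong\bigoplus_{n\geq0}S_n$, where $S_n$ is the retract of $\widehat U^{\otimes n}$ dual to the Steinberg summand of $H^*BC_p^n$. In particular, $\A_*$ is of Tate type.
\end{thm}

We construct a decreasing and an increasing filtration by submodules, and show that they are opposite.

\begin{lem}\label{lem:ideals}
The ideal $J_n=(\tau_n,\xi_{n+1},\tau_{n+1},\xi_{n+2},\dots)$ is a submodule of $\A_*$.
\end{lem}
\begin{proof}
Let $\alpha(y)=\sum\alpha_iy^{p^i}$ be either $\xi(y)$ or $\tau(y)$. Write
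\[\varphi(\alpha(y))=\sum_i\varphi(\alpha_i)\bigl(y-y^p/x^{p-1}\bigr)^{p^i}=\sum_l\gamma_ly^{p^l}=\gamma(y).\]
The partial sums telescope at $y=x$, giving
\[\varphi(\alpha_i)x^{p^i}=\sum_{l\leq i}\gamma_lx^{p^l}.\]
The primed and unprimed forms of \eqref{eqn:phi} show that in the two cases
\[\gamma(y)=\xi(y)-\frac{\xi(y)^p}{\xi(x)^{p-1}},\qquad\qquad
\gamma(y)=\tau(y)-\frac{\epsilon'\xi(y)}{\xi(x)}+\frac{\epsilon y}{x}.\]
Modulo $J_n$, these are polynomials in $y$ of degree at most $p^{n+1}$ and $p^n$ respectively, and both vanish at $y=x$. Hence $\varphi(\xi_i)\equiv0$ for $i\geq n+1$, and $\varphi(\tau_i)\equiv0$ for $i\geq n$.
\end{proof}

Let $W=C_p^n$, and write $(\eta_a,y_a)$ for the generators of $H^*BW$. For a series $z$ in these variables, let $\Tr z$ be the sum over all $(c_1,\dots,c_n)\in\F_p^n$ of the results of substituting
\[y_a\mapsto y_a+c_ax,\qquad \eta_a\mapsto\eta_a+c_a\epsilon.\]
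The operation $\Tr$ commutes with the action of $GL(W)$. Partial fractions give
\begin{equation}\label{eqn:trace}
\varphi\Bigl(\frac\eta y\Bigr)=\sum_{c\in\F_p}\frac{\eta+c\epsilon}{y+cx}=\Tr\Bigl(\frac\eta y\Bigr).
\end{equation}
Indeed, $\sum_c(y+cx)^{-1}=\varphi(y)^{-1}$, and it follows that $\sum_cc\,(y+cx)^{-1}=-(y/x)\varphi(y)^{-1}$.

Consider the element
\[K=\prod_{a=1}^n\frac{\eta_a-\theta_a}{y_a-t_a}=\prod_{a=1}^n\ \sum_{m\geq1}(\theta_a-\eta_a)\,t_a^{-m}y_a^{m-1}\in\widehat U^{\otimes n}\hotimes H^*BW.\]
It has the form $\sum e_i\otimes h_i$, where $(e_i)$ and $(h_i)$ are bases of the two factors. So it identifies $\widehat U^{\otimes n}$ with $\Sigma^nH_*BW$, and this gives $\widehat U^{\otimes n}$ an action of $GL(W)$.

\begin{lem}\label{lem:maps}
Let $M$ be a module, let $g:\widehat U^{\otimes n}\to M$ be a linear map of degree zero, and put $z=g(K)$. If $\varphi(z)=\Tr z$, then $g$ is a map of modules. In particular, $GL(W)$ acts on $\widehat U^{\otimes n}$ by maps of modules.
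\end{lem}
\begin{proof}
Applying \eqref{eqn:trace} to the pairs $(\eta_a-\theta_a,y_a-t_a)$ shows that $\varphi(K)=\Tr K$. Hence $g(\varphi K)=\Tr z=\varphi(z)$, that is,
\[\sum_i\bigl(g\varphi(e_i)-\varphi g(e_i)\bigr)\varphi(h_i)=0.\]
Now $\varphi(h_i)$ is $h_i$ plus terms of higher cohomological degree in $H^*BW$. By induction on that degree, all the coefficients vanish. For the last assertion, the equation $\varphi(K)=\Tr K$ is preserved by the action of $GL(W)$ on $H^*BW$.
\end{proof}

Call an admissible monomial in $\A$ of \emph{length at most $n$} if it is a product of $n$ operations $\beta^eP^r$ with $r\geq0$. For $p=2$ we read $\beta^eP^r$ as $\mathrm{Sq}^{2r+e}$. Let $G_n\subseteq\A$ be the span of the admissible monomials of length greater than $n$. We use two classical results.
\begin{enumerate}[(i)]
\item (Milnor \cite{Mil58}.) The annihilator of $J_n$ in $\A$ is the span of the admissible monomials of length at most $n$. This follows from the triangularity of the pairing between admissible monomials and monomials in the $\xi_i$ and $\tau_i$.
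\item (Mitchell-Priddy \cite[\S\S3--5]{MP83}.) Let $X_n=\prod_a\eta_ay_a^{-1}\in H^*BW[y_1^{-1},\dots,y_n^{-1}]$. The annihilator of $X_n$ in $\A$ is $G_n$. Moreover, $G_{n-1}X_n$ lies in $H^*BW$ and is the image of the Steinberg idempotent of $\F_p[GL(W)]$.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{thm:splitting}]
The difference $\nu=\eta'/y'-\eta/y$ has no pole in $y$, so it lies in $\A_*\hotimes H^*BC_p$. (Its coefficients are the Newton classes; compare \cite{Bak15}.) Since $\xi$ and $\tau$ are additive, the substitution $(\eta,y)\mapsto(\eta+c\epsilon,y+cx)$ sends $(\eta',y')$ to $(\eta'+c\epsilon',y'+cx')$. So \eqref{eqn:trace} applies to both terms of $\nu$, and $\varphi(\nu)=\Tr\nu$. By lemma \ref{lem:maps}, the product $\nu_1\cdots\nu_n$ of $n$ copies of $\nu$ in separate variables defines a map of modules
\[g_n:\widehat U^{\otimes n}\to\A_*.\]
Let $F_n$ be the sum of the images of $g_0,\dots,g_n$. This is a submodule.

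Milnor's coaction sends $X_n$ to $\prod_a(\eta_a/y_a+\nu_a)$, and the coefficients of this series span $F_n$. By (ii), $F_n$ is therefore the annihilator of $G_n$. Furthermore, the surjection $\widehat U^{\otimes n}\to F_n/F_{n-1}$ is dual to the map
\[G_{n-1}/G_n\to H^*BW,\qquad\alpha\mapsto\alpha X_n.\]
This is the inclusion of the Steinberg summand. By lemma \ref{lem:maps}, the Steinberg idempotent acts on $\widehat U^{\otimes n}$ by a map of modules. Hence $F_n/F_{n-1}$ is isomorphic, as a module, to the retract $S_n$.

By (i), the annihilators of $F_n$ and $J_n$ are complementary in $\A$, so $\A_*=F_n\oplus J_n$ for every $n$. It follows that $\A_*$ is the direct sum of $F_0=\F_p$ and the submodules $F_n\cap J_{n-1}\cong F_n/F_{n-1}$. Since $S_n$ vanishes below degree $n$, only finitely many summands contribute to each degree.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}(b) and (c)]
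The homotopy groups of these rings are $k\otimes\A_*^{\otimes m}$, $k\otimes H_*BU$ and $k\otimes H_*BO$. They are acyclic by propositions \ref{prop:TateType} and \ref{prop:Thom} and theorem \ref{thm:splitting}. Apply proposition \ref{prop:criterion} and lemma \ref{lem:perfect}.
\end{proof}

\subsection{Descent}
\begin{proof}[Proof of theorem \ref{thm:B}]
Since $R$ is connective, $R^\wedge_p$ is the totalization of the cosimplicial ring $H^{\wedge(\bullet+1)}\wedge R$ \cite{Bou79}. Regard the $m$-th term as an $H$-algebra through its first factor. Its homotopy is the module $\A_*^{\otimes m}\otimes H_*R$, which is of Tate type. So every term has perfect strict units, and hence so does $R^\wedge_p$. Now apply lemma \ref{lem:perfect}.

The listed rings satisfy the hypothesis by the K\"unneth formula, proposition \ref{prop:Thom} and theorem \ref{thm:splitting}. The ring $MO$ is $2$-complete and has $\pi_0MO=\F_2$.
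\end{proof}

\begin{cor}
For $n\geq1$, every infinite loop map $K(\Z,n)\to BGL_1MO$ is null.
\end{cor}

\section{Algebras over the integers}\label{sec:THH}

For an $H\Z$-algebra $R$, write $R/p^r=R\wedge_{H\Z}H\Z/p^r$. We show that when $R/p$ has perfect strict units, the strict units of $R$ are essentially additive.

\subsection{A splitting criterion}
\begin{lem}\label{lem:EM}
Let $X$ be a connective spectrum with a map to an $H$-module $Y$. Suppose that for each $j\geq1$ the group $\pi_jX$ is $p$-local, that it is either torsion-free or killed by $p$, and that $\pi_jX/p\to\pi_jY$ is injective. Then $X\simeq\prod_j\Sigma^jH\pi_jX$.
\end{lem}
\begin{proof}
Suppose inductively that $\tau_{<j}X$ splits. Put $\pi=\pi_jX$, and let $\kappa\in H^{j+1}(\tau_{<j}X;\pi)$ be the next $k$-invariant. Since $Y$ is a product of Eilenberg-Mac~Lane spectra of $\F_p$-vector spaces, there is a map $X\to\Sigma^jH(\pi/p)$ which induces the projection on $\pi_j$. So $\kappa$ maps to zero in $H^{j+1}(\tau_{<j}X;\pi/p)$. If $p\pi=0$, we are done.

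Otherwise $\pi$ is torsion-free, and $\kappa$ is divisible by $p$. It lies in a sum of groups $[HB,\Sigma^mH\pi]$ with $m\geq2$. By Cartan's calculation, $H\Z_{(p)}\wedge H\Z$ is the sum of $H\Z_{(p)}$ and an $H$-module. As $\Ext^m_\Z(B,\pi)=0$, these groups are killed by $p$. Hence $\kappa=0$.
\end{proof}

\begin{thm}\label{thm:lift}
Let $R$ be a $p$-complete $H\Z$-algebra such that $R/p$ has perfect strict units. Suppose that each $\pi_jR$ with $j\geq1$ is either torsion-free or killed by $p$. Then
\[\Gm(R)\simeq\Gm(R/p)\times\Gamma\times\Map(H\Z,\tau_{\geq1}R),\]
where $\Gamma$ is the set $\pi_0R$ with the group law $a+b+pab$.
\end{thm}
\begin{proof}
Let $X$ be the fiber of $gl_1R\to gl_1(R/p)$ in connective spectra. Since $R$ is $p$-complete, every element $1+pa$ of $\pi_0R$ is a unit. So $\Omega^\infty X$ is the fiber of $\Omega^\infty R\to\Omega^\infty(R/p)$ over $1$, which is a copy of $\Omega^\infty R$. Thus $\pi_0X=\Gamma$ and $\pi_jX=\pi_jR$ for $j\geq1$.

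Each map $R/p^{r+1}\to R/p^r$ is a square-zero extension by $R/p$. On a trivial square-zero extension $B\oplus N$, the units split as $gl_1B\times\tau_{\geq0}N$. So there are fiber sequences of connective spectra
\begin{equation}\label{eqn:sqzero}
gl_1(R/p^{r+1})\to gl_1(R/p^r)\to\tau_{\geq0}\Sigma(R/p).
\end{equation}
For $r=1$, this identifies the fiber of $gl_1(R/p^2)\to gl_1(R/p)$ with the $H$-module $Y=\tau_{\geq0}(R/p)$. The natural map $X\to Y$ induces the reduction map $\pi_jR\to\pi_j(R/p)$, whose kernel is $p\pi_jR$. By lemma \ref{lem:EM},
\[X\simeq H\Gamma\times\tau_{\geq1}R.\]

It remains to split the fiber sequence $\Map(H\Z,X)\to\Gm(R)\to\Gm(R/p)$. The space of maps from $H\Z[1/p]$ to an $H$-module is contractible. Using \eqref{eqn:sqzero} and $R=\lim R/p^r$, we get
\[\Map(H\Z[1/p],gl_1R)\simeq\Map(H\Z[1/p],gl_1(R/p))\simeq\Gm(R/p),\]
where the second equivalence is the hypothesis. This composite factors through $\Gm(R)$, so it provides a section.
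\end{proof}

\subsection{Examples}
\begin{cor}\label{cor:Witt}
Let $k$ be a perfect ring of characteristic $p$, with Witt vectors $W$. Then
\begin{align*}
\Gm(HW^{tC_p})&\simeq k^\times\times\Map(H\Z,HW^{tC_p}),\\
\Gm(HW^{tS^1})&\simeq W^\times\times\Map(H\Z,\tau_{\geq1}HW^{tS^1}).
\end{align*}
\end{cor}
\begin{proof}
The homotopy rings are $k[t^{\pm1}]$ and $W[t^{\pm1}]$. The reductions modulo $p$ are $Hk^{tC_p}$ and $Hk^{tS^1}$, so theorem \ref{thm:lift} applies by theorem \ref{thm:A}(a). The group $\Gamma$ is the additive group of $k$ in the first case, and is $1+pW$ in the second.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:C}]
There are equivalences of rings $\THH(\F_p)\simeq\tau_{\geq0}H\Z_p^{tC_p}$ and $\TP(\F_p)\simeq H\Z_p^{tS^1}$ \cite[\S IV.4]{NS18}. Strict units depend only on the connective cover, so we may apply corollary \ref{cor:Witt}. The formula for the homotopy groups follows from $\THH(\F_p)\simeq\prod_{m\geq0}\Sigma^{2m}H$ and $H^*H\Z=\A/\A\beta$.
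\end{proof}

\begin{rem}
By theorem \ref{thm:A}(b) and (c), theorem \ref{thm:lift} also applies to $H\Z\wedge H\F_p$ and to the $p$-completion of $H\Z\wedge BU_+$.
\end{rem}

\section{Appendix: the fourth Dyer-Lashof structure on \texorpdfstring{$\F_2[u]$}{F2[u]}}

Let $p=2$ and $\deg u=2$. A Dyer-Lashof algebra structure on $\F_2[u]$ is determined by the set of $r\geq1$ for which $Q^{2r}u=u^{r+1}$. Fung \cite[\S5]{Fun19} proved that there are four possibilities for this set: $\{1\}$, all $r$, the numbers $2^s-1$, and the odd numbers. He asked whether the last one occurs.

\begin{thm}
There is an $H\F_2$-algebra $R$ with $\pi_*R=\F_2[u]$ in which $Q^{2r}u\neq0$ if and only if $r$ is odd.
\end{thm}
\begin{proof}
Let $\mathcal V$ be the category of finite-dimensional $\Z/2$-graded $\F_2$-vector spaces with an odd endomorphism $\partial$ such that $\partial^2=0$. Let $\partial$ act on tensor products by the Leibniz rule, and use the symmetry
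\[a\otimes b\mapsto b\otimes a+\partial b\otimes\partial a.\]
This is a graded form of the symmetric tensor category in \cite{Ven16}. The bounded derived $\infty$-category of $\mathcal V$ is symmetric monoidal and $\F_2$-linear, so the endomorphisms of its unit form an $H\F_2$-algebra $B$.

Let $E$ and $E'$ be the free objects on one even and one odd generator. The unit has the periodic resolution $\cdots\to E\to E'\to E$, so $\pi_*B=\F_2[t]$ with $\deg t=-2$. The cofiber of $t:\Sigma^{-2}\mathbf 1\to\mathbf 1$ is a shift of the complex $E'\to E$. By (F2),
\[\varphi(t)=t^2/x+at+bx\qquad\text{for some }a,b\in\F_2.\]

We claim that $b=1$. Let $\omega$ be the forgetful functor to $H\F_2$-modules, and put $T(X)=\omega(X\otimes X)^{tC_2}$. The functor $T$ is exact, since the cross terms in $X\otimes X$ are induced \cite[\S III.1]{NS18}. The map $T(t)$ is multiplication by the image of $\varphi(t)$ under the map $B^{tC_2}\to H^{tC_2}$ induced by $\omega$. This image is $bx$.

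On the other hand, let $e$ generate $E$. The symmetry of $E\otimes E$ exchanges $e\otimes\partial e$ with $\partial e\otimes e$, and sends $e\otimes e$ to $e\otimes e+\partial e\otimes\partial e$. So $\omega(E\otimes E)$ is a free $\F_2[C_2]$-module, and $T(E)=0$. Likewise $T(E')=0$. Hence $T(t)$ is an equivalence, which proves the claim.

Put $R=\tau_{\geq0}(B[t^{-1}])$ and $u=t^{-1}$. Then
\[\varphi(u)=\frac{xu^2}{1+axu+x^2u^2}.\]
If $a=1$, then $Q^4u\neq0$ and $Q^6u=0$, which is not on Fung's list. So $a=0$, and $\varphi(u)=\sum_{r\text{ odd}}x^ru^{r+1}$.
\end{proof}

\begin{quest}
What are the strict units of this ring?
\end{quest}

\end{document}
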